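\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\mpl}{M_{\rm pl}}
\newcommand{\Pth}{\mathcal{P}_T^{\rm th}}
\newcommand{\Pvac}{\mathcal{P}_T^{\rm vac}}
\newcommand{\rth}{r_{\rm th}}

\begin{document}
\title{The Thermal Graviton Plateau of Warm Inflation:\\ Exact Amplitude and a Sharp Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In warm inflation (WI), stress fluctuations of the radiation bath imprint a nearly flat plateau on the spectrum of gravitational waves (GWs). Its amplitude is known analytically when the mean free path is far below the Hubble radius, and numerically in one model outside that regime. In this paper we obtain it for every mean free path, at leading order in slow roll. We find that for any bath with local and causal fluctuations the thermal tensor spectrum is $8T\eta_H/(3\pi\mpl^4)$, where $\eta_H$ is a Green--Kubo integral at \emph{zero} wavenumber in the expanding background. All gradient corrections, including free streaming, cancel identically. We also show that causality and energy-momentum conservation give a lower bound on the scalar spectrum that does not involve the transport properties of the bath. Together, these results limit the thermal tensor-to-scalar ratio to $\rth\le\frac{64}{15}\epsilon^2H\tau_H$, where $\tau_H=5\eta_H/(\rho_r+p_r)$. This holds at every dissipation strength for friction $\Upsilon\propto T^c$ with $0\le c<4$, and the constant is optimal. For stress fluctuations of thermal size we prove $H\tau_H\le2/3$, which improves to $0.303$ for a kinetic bath with an arbitrary collision operator. In the latter case a thermal signal at the level $r=10^{-3}$ requires $\epsilon>0.027$.
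\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compute the long-wavelength gravitational waves (GWs) emitted by the thermal bath of warm inflation (WI), and determine how large a tensor-to-scalar ratio they can produce. In WI, friction on the inflaton maintains a bath at a nearly constant temperature $T$ above the Hubble rate $H$~\cite{BF,Berera}. The anisotropic stress of the bath fluctuates and therefore radiates. Since the emission is the same in each e-fold, modes that leave the horizon acquire a scale-invariant spectrum in addition to the vacuum one.

The physics of the emission depends on the graviton momentum. At momenta of order $T$, gravitons come from individual collisions. At momenta below the relaxation rate $1/\tau$ of the bath, they come from hydrodynamic fluctuations, whose strength is set by the shear viscosity $\eta$~\cite{GL,GJLZ}. The plateau is generated near horizon crossing, so it is hydrodynamic only if $H\tau\ll1$. This condition is much stronger than $T>H$. For example, the Standard Model estimate $\eta\approx400\,T^3$~\cite{GL} corresponds to $H\tau\approx40H/T$.

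Several works have studied this signal. Montefalcone, Shams Es Haghi, Xu and Freese~\cite{MSXF} followed the collisional emission through WI. They found a peak near $100$~GHz and a plateau $\Pth\simeq8T^4/(\pi^2\mpl^4)$, and identified a range of $H$ and $T$ where the plateau would be both dominant and detectable. Their plateau extends the hard emission rate down to the horizon scale. The hydrodynamic plateau, proportional to $T\eta/\mpl^4$, was derived by Qiu and Sorbo~\cite{QS} and by Klose, Laine and Procacci~\cite{KLP}, and has been studied for Standard Model WI in Ref.~\cite{BL}. For $H\tau\sim1$, Mirbabayi~\cite{Mir} solved a truncated stochastic Boltzmann hierarchy numerically in one model. An approximate rule for generic sources was given in Ref.~\cite{SSW}. Finally, Ref.~\cite{MSSZ} argued parametrically that sources fed by the inflaton give $r\lesssim\epsilon^2$, with $\epsilon\equiv-\dot H/H^2$. To our knowledge, neither an exact plateau beyond hydrodynamics nor a proof of such a bound for WI has been given.

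Here we provide both. We show that the plateau depends only on the stress correlator at zero wavenumber, whatever the mean free path [Eq.~\eqref{eq:main}]. We then bound the scalar spectrum from below [Eq.~\eqref{eq:floor}] and obtain an upper bound on the thermal tensor-to-scalar ratio with an optimal constant [Eq.~\eqref{eq:rbound}]. Both results follow from the fact that a disturbance in de Sitter space never spreads beyond the comoving Hubble radius of the time at which it was created.

Section~\ref{sec:review} reviews WI and states our assumptions. In Section~\ref{sec:production} we derive the plateau and evaluate it in kinetic theory. Section~\ref{sec:obs} gives the observational consequences, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the proofs of the identity and the inequalities used in the main text.

\section{Fluctuations in Warm Inflation: A Brief Review}
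\label{sec:review}

The inflaton $\phi$ and the radiation stress tensor $T^r_{\mu\nu}$ obey the standard Langevin system~\cite{BBMR,MG,Mir}
\begin{align}
\Box\phi-V_{,\phi}&=\Upsilon u^\mu\partial_\mu\phi-\xi,\label{eq:phi}\\
\nabla^\mu T^r_{\mu\nu}&=-(\Upsilon u^\mu\partial_\mu\phi-\xi)\,\partial_\nu\phi,\label{eq:rad}\\
\langle\xi(t,\bm x)\xi(t',\bm x')\rangle&=2\Upsilon Ta^{-3}\delta(t-t')\delta^3(\bm x-\bm x').\label{eq:noise}
\end{align}
Here $u^\mu$ is the velocity of the bath, and the signature is $(-+++)$. We write $Q\equiv\Upsilon/(3H)$, $w\equiv\rho_r+p_r$ for the enthalpy density, and $s_r=w/T=2\pi^2g_\star T^3/45$ for the entropy density. In slow roll $\Upsilon\dot\phi^2=3Hw$. With $-2\mpl^2\dot H=\dot\phi^2+w$, this gives
\begin{equation}
w=2\epsilon H^2\mpl^2\,\frac{Q}{1+Q}.\label{eq:w}
\end{equation}

We work to linear order in perturbations and leading order in slow roll. Thus $H$, $T$, $\dot\phi$ and $\Upsilon$ are constant, and metric perturbations are dropped from the matter equations. The bath is a classical, statistically homogeneous, isotropic and stationary medium, coarse-grained over its microscopic scales. We do not assume that it is a fluid.

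Let $\Pi_{ij}$ be the traceless stress of the bath in an orthonormal frame. For a comoving wavevector $\bm k$ along the third axis, $\Pi_{12}$ is a pure tensor mode. For $t_2\ge t_1$, stationarity implies
\begin{equation}
\langle\Pi_{12}(t_2,\bm k)\Pi^*_{12}(t_1,\bm k)\rangle'=\frac{C(t_2-t_1,\,k/a_1)}{a_1^3},\label{eq:C}
\end{equation}
where $a_1=a(t_1)$ and the prime removes $(2\pi)^3$ times the momentum delta function. By isotropy, $C(t,q)$ is real and even in $q$. Its Fourier transform in $q$ is the correlator of the stress averaged over two parallel planes, as a function of their physical distance at time $t_1$. In a time $t$, light covers the distance
\begin{equation}
\ell(t)=(1-e^{-Ht})/H
\end{equation}
in these units. We use three assumptions.

\emph{(A) Local and causal stress fluctuations.} The equal-time correlator is a finite constant, $C(0,q)=C_0$, and the Fourier transform of $C(t,\cdot)$ vanishes at distances greater than $\ell(t)$. This holds if distinct points are uncorrelated at equal times, disturbances travel no faster than light, and future noise is independent of the present state.

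\emph{(B) Fluctuations of thermal size.} We take $C_0\le Tw/5$. This holds for thermal quasiparticles of any mass and statistics. With distribution $f_0$, energy $E$, and $\int_p\equiv\sum_{\rm species}\int d^3p/(2\pi)^3$, they have
\begin{equation}
C_0=\frac{T}{15}\int_p\frac{p^4}{E^2}(-\partial_Ef_0),\quad w=\frac13\int_pp^2(-\partial_Ef_0),\label{eq:C0}
\end{equation}
so equality holds in the massless case.

\emph{(C) Causal scalar response.} The tensor $T^r_{\mu\nu}$ is traceless. The friction depends on the bath only through $\Upsilon\propto T^c$, with the local temperature defined by $\rho_r\propto T^4$, and $c$ lies in the stable range $|c|<4$~\cite{MX}. The response of the coupled system to a point impulse of $\xi$ is isotropic and stays within the light cone. The inflaton part of the response freezes out, meaning that it converges at late times as a distribution in comoving position.

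The formula for the plateau needs only (A). Assumption (B) is used to bound its size, and (C) is used for the scalar spectrum.

\section{Thermal Graviton Production at Long Wavelengths}
\label{sec:production}

In this section we first derive the plateau for a general bath, and then evaluate it in kinetic theory.

\subsection{Spectrum of the Plateau}

Tensor modes satisfy
\begin{equation}
\ddot h_{ij}+3H\dot h_{ij}+\frac{k^2}{a^2}h_{ij}=\frac{2}{\mpl^2}\Pi^{\rm TT}_{ij}.\label{eq:wave}
\end{equation}
The homogeneous solution gives $\Pvac=2H^2/(\pi^2\mpl^2)$. The sourced solution freezes at
\begin{equation}
h_{12}(\bm k)=\frac{2}{\mpl^2H}\int dt\,\frac{j_1(x)}{x}\,\Pi_{12}(t,\bm k),\quad x=\frac{k}{aH},\label{eq:h}
\end{equation}
where $j_1$ is the spherical Bessel function. Summing over components and polarizations gives $\Pth=(k^3/2\pi^2)\,4\langle|h_{12}|^2\rangle'$.

We insert Eq.~\eqref{eq:C} and order the two times. Let $x$ refer to the earlier time, let $t$ be the time difference, and set $\lambda=e^{-Ht}$. Then
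\begin{equation}
\Pth=\frac{16}{\pi^2\mpl^4}\int_0^\infty\!\frac{dt}{\lambda}\int_0^\infty\! dx\,j_1(x)j_1(\lambda x)\,C(t,Hx).\label{eq:double}
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:C} gives
\begin{equation}
|C(t,q)|\le C_0\,e^{-3Ht/2}.\label{eq:CS}
\end{equation}
Since $\int_0^\infty x^{-1/2}|j_1|\,dx<\infty$, Eq.~\eqref{eq:double} converges absolutely.

Equation~\eqref{eq:double} appears to require the full wavenumber dependence of $C$. However, in Appendix~\ref{app:cone} we prove that
\begin{equation}
\int_0^\infty dx\,j_1(x)j_1(\lambda x)F(x)=\frac{\pi\lambda}{6}F(0)\label{eq:lemma}
\end{equation}
for every bounded even function $F$ whose Fourier transform is supported in $[-(1-\lambda),1-\lambda]$. Because $H\ell(t)=1-\lambda$, assumption (A) says precisely that $F(x)=C(t,Hx)$ is such a function. We therefore obtain our first main result:
\begin{equation}
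\boxed{\;\Pth=\frac{8\,T\eta_H}{3\pi\mpl^4},\qquad T\eta_H\equiv\int_0^\infty dt\,C(t,0).\;}\label{eq:main}
\end{equation}
No expansion in $H\tau$ or $k\tau/a$ has been made. If the correlator decays in a time much shorter than $1/H$, then $\eta_H$ is the usual Green--Kubo viscosity, and we recover the hydrodynamic plateau of Refs.~\cite{QS,KLP}.\footnote{Reference~\cite{QS} takes the trace of the transverse-traceless projector to be 3 instead of 2, so its coefficient is larger by $3/2$.} The estimate of Ref.~\cite{MSXF} corresponds to the particular value $\eta_H=3T^3/\pi$.

The cancellation has a geometric origin. The kernel $j_1(x)/x$ is the Fourier transform of a uniform ball, reflecting the constant tail of the massless de Sitter Green function~\cite{BHP}. A late observer thus sums the stress over the past light cone with uniform weight. If the later of two causally related events lies in this cone, so does the earlier one. Hence it does not matter how far the correlation has traveled.

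It is convenient to define the effective relaxation time
\begin{equation}
\tau_H\equiv5\eta_H/w.
\end{equation}
Equations~\eqref{eq:CS} and~\eqref{eq:main}, with assumption (B), give
\begin{equation}
H\tau_H\le\frac23,\qquad\Pth\le\frac{16\,Tw}{45\pi H\mpl^4}.\label{eq:twothirds}
\end{equation}
The plateau therefore cannot be raised indefinitely by weakening the interactions, even though $\eta$ diverges in that limit.

\subsection{Amplitude for a Kinetic Bath}
\label{sec:kinetic}

Consider massless quanta with $f_0=1/(e^y\mp1)$, where $y=p/T$ and the upper sign is for bosons. To keep this distribution stationary at any collision rate, we let the inflaton inject single quanta at the rate $Hyf_0(1\pm f)$. This supplies the required power $4H\rho_r$.

Write $\delta f=\sqrt{f_0(1\pm f_0)}\,\Phi$ and use the inner product defined by $\int_p$. In the tensor sector, the linearized Boltzmann--Langevin equation~\cite{BZ} becomes
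\begin{align}
&\Big(\partial_t+\frac{i\bm k\cdot\hat{\bm p}}{a}+\mathcal A\Big)\Phi=\text{noise},\label{eq:BL}\\
&\mathcal A=L+\frac H2(3+y)-H\Big(p\,\partial_p+\frac32\Big).\label{eq:A}
\end{align}
The linearized collision operator $L$ can be any symmetric, nonnegative and isotropic operator. The last term of $\mathcal A$ is antisymmetric.

The noise is white, with covariance $a^{-3}(2L+Hy)$. The two terms are the collision noise and the shot noise of the injection. Their sum equals $a^{-3}(\mathcal A+\mathcal A^\dagger-3H)$, so the equal-time covariance of $\Phi$ is $a^{-3}$ times the identity. Collisions are local and the quanta move at the speed of light. Assumption (A) thus holds exactly.

The stress is $\Pi_{12}=(v,\Phi)$, with $v=\sqrt{f_0(1\pm f_0)}\,p_1p_2/p$. Equation~\eqref{eq:C0} gives $(v,v)=Tw/5$, so (B) also holds. Since $C(t,0)=(v,e^{-\mathcal At}v)$, we find
\begin{equation}
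T\eta_H=(v,\mathcal A^{-1}v).\label{eq:resolvent}
\end{equation}
Only the homogeneous quadrupole enters, and no multipole hierarchy has to be solved. The flat-space viscosity is $T\eta=(v,L^{-1}v)$. In Appendix~\ref{app:kin} we show that for every $L$
\begin{equation}
\eta_H\le\eta,\qquad H\tau_H\le\frac{2\zeta(3)}{4\zeta(4)+3\zeta(3)}<0.303.\label{eq:kinbound}
\end{equation}
In particular, the hydrodynamic formula is an upper bound on the plateau of such a bath.

Two cases have closed forms. First, take classical statistics, $f_0=e^{-y}$, and $L=1/\tau$ on the quadrupole. Then $\mathcal A^\dagger v=(4H+1/\tau)v$, and
\begin{equation}
\Pth=\frac{8\,Tw}{15\pi\mpl^4}\,\frac{\tau}{1+4H\tau}.\label{eq:RTA}
\end{equation}
This is exact from the fluid limit to the collisionless limit.

Second, take the inflaton gas of Ref.~\cite{Mir}, which is emitted and absorbed with a constant net rate $\bar\Gamma$ and has a nonthermal stationary distribution $f$. Each phase-space cell evolves independently, with variance $f(1+f)$, so (A) holds. A homogeneous stress perturbation decays as $e^{-(4H+\bar\Gamma)t}$. The contribution of this gas is therefore\footnote{The source coefficient in Eq.~(26) of Ref.~\cite{Mir} is half of that in Eq.~\eqref{eq:wave}. This must be taken into account when comparing amplitudes.}
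\begin{equation}
\Pth=\frac{8}{45\pi\mpl^4(4H+\bar\Gamma)}\int_pp^2f(1+f).
\end{equation}

\section{Observational Implications and Constraints}
\label{sec:obs}

The observable amplitude is $\rth\equiv\Pth/\mathcal P_\zeta$. A hotter bath raises $\Pth$, but it also raises the noise on the inflaton. We first turn this into a bound on $\rth$, and then compare the plateau with the vacuum spectrum.

\subsection{An Upper Bound on the Tensor-to-Scalar Ratio}

The scalar spectrum depends on the transport properties of the bath, and normally has to be computed model by model. However, conservation laws fix the first two terms in the gradient expansion of the response to $\xi$. Causality confines that response to one Hubble volume, which sets a minimum on its mean square. In Appendix~\ref{app:scalar} we prove in this way that, under assumption (C),
\begin{equation}
\mathcal P_\zeta\ge\frac{H^3}{2\pi s_r}\Big(\frac{Q}{1+Q}\Big)^2\frac{1}{\mathcal B(Q,c)},\label{eq:floor}
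\end{equation}
where
\begin{align}
\mathcal B&=\frac{\chi^2}{1+\frac7{12}U^2},\qquad\chi=1+\frac c4\,\frac{Q-1}{Q+1},\label{eq:B}\\
U&=\frac{5c+6Q(9+4c)}{5(6-c)+3Q(6+c)}.\label{eq:U}
\end{align}
We also prove there that
\begin{equation}
\mathcal B\le1\quad\text{if }c\ge0\text{ or }Q\ge1,\label{eq:Ble1}
\end{equation}
and that $\mathcal B\le(1+|c|/4)^2<4$ in the remaining cases.

Dividing Eq.~\eqref{eq:main} by Eq.~\eqref{eq:floor} and using Eq.~\eqref{eq:w}, we find that $T$ and $g_\star$ cancel. This gives our second main result:
\begin{equation}
\boxed{\;\rth\le\frac{64}{15}\,\mathcal B(Q,c)\,\epsilon^2H\tau_H.\;}\label{eq:rbound}
\end{equation}
For $0\le c<4$, which includes constant, linear and cubic friction, $\mathcal B$ can be replaced by 1 at every $Q$.

The constant $64/15$ cannot be lowered. For $c=0$ the inflaton equation decouples from the perturbations of the bath. When thermal noise dominates the scalar spectrum, we then have the equality (see Appendix~\ref{app:scalar})
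\begin{align}
\rth&=\frac{64}{15}\,\frac{\epsilon^2H\tau_H}{\mathcal F_0(Q)},\label{eq:c0}\\
\mathcal F_0&=\frac{\Gamma(1+3Q)\,\Gamma^2(\frac52+\frac32Q)}{\Gamma(\frac52)\,\Gamma(\frac52+3Q)\,\Gamma^2(1+\frac32Q)}.\label{eq:F0}
\end{align}
Since $\mathcal F_0(0)=1$, the bound is saturated for $Q\to0$ with $QT/H\to\infty$, at any value of $H\tau_H$. It remains accurate at moderate dissipation: for $c=0$ and $Q=1$, we have $\mathcal F_0=1.76$ and $1/\mathcal B=1.74$. For $c>0$ and large $Q$, the known growing scalar mode~\cite{GM} makes the bound conservative.

\begin{table}[t]
\caption{Upper bounds from Eq.~\eqref{eq:rbound} when $\mathcal B\le1$. The last column is a necessary condition for $\rth\ge10^{-3}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Bath & $H\tau_H\le$ & $\rth/\epsilon^2\le$ & $\epsilon>$\\
\hline
Any obeying (A)--(C) & $2/3$ & 2.85 & 0.018\\
Kinetic, any $L$ & 0.303 & 1.30 & 0.027\\
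Constant $\tau$, Eq.~\eqref{eq:RTA} & $1/4$ & 1.07 & 0.030\\
Rapidly relaxing & 0.1 & 0.43 & 0.048\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the resulting limits. They make no reference to the inflaton potential. In particular, when $\mathcal B\le1$ a thermal signal at the BICEP/\textit{Keck} limit $r=0.036$~\cite{BK} would need $\epsilon>0.11$.

As a concrete example, the benchmarks of Ref.~\cite{MSXF} have $c=1$ with $Q=10^{-2}$ and $Q=1$. For these, $\mathcal B=0.55$ and $0.34$, respectively, and
\begin{equation}
\rth\lesssim1.7\times10^{-4}\,\mathcal B\,\Big(\frac{\epsilon}{0.02}\Big)^2\Big(\frac{H\tau_H}{0.1}\Big).
\end{equation}

\subsection{Prospects for a Dominant Thermal Signal}

From Eqs.~\eqref{eq:w} and~\eqref{eq:main},
\begin{equation}
R\equiv\frac{\Pth}{\Pvac}=\frac{8\pi}{3}\,\epsilon\,\frac{Q}{1+Q}\,\frac{\eta_H}{s_r}.\label{eq:R}
\end{equation}
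The plateau dominates if and only if $\eta_H/s_r>3(1+Q)/(8\pi\epsilon Q)$. Dominance thus requires a weakly coupled bath, as noted in the hydrodynamic regime in Ref.~\cite{QS}.

This revises the window proposed in Ref.~\cite{MSXF}. With the amplitude used there, $R=4T^4/(H^2\mpl^2)$, so that $\rho_r/(3H^2\mpl^2)=\pi^2g_\star R/360$. For $g_\star=106.75$, the condition $R\ge1$ would make $\rho_r$ at least 2.9 times the total energy density. Temperature and Hubble rate alone therefore cannot make the plateau dominant in that estimate. A large $\eta_H/s_r$ is needed.

A dominant plateau obeys a second constraint. We eliminate $T/H$ and $H/\mpl$ using Eqs.~\eqref{eq:w} and~\eqref{eq:R}, and set $\mathcal P_\zeta=A_s\simeq2.1\times10^{-9}$~\cite{Planck}. The result is
\begin{equation}
\rth=\frac{8192}{1125}\,\frac{(H\tau_H)^4}{g_\star A_sR^3}\Big(\frac{\epsilon\,Q}{1+Q}\Big)^5.\label{eq:dom}
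\end{equation}
For $R\ge1$, $g_\star=106.75$, $\epsilon\le0.02$ and $H\tau_H\le0.1$, this gives $\rth<1.1\times10^{-5}$. A plateau that is both dominant and detectable must satisfy Eqs.~\eqref{eq:rbound} and~\eqref{eq:dom} together. It requires a comparatively large $\epsilon$, or a bath whose stress relaxes on nearly a Hubble time.

\section{Conclusions}
\label{sec:concl}

In this work, we have computed the thermal graviton plateau of WI without a hydrodynamic approximation. For any bath with local and causal stress fluctuations, it is given by a single Green--Kubo integral at zero wavenumber. This reduces the kinetic problem to a homogeneous one and gives closed forms at all collision rates in simple models.

We also showed that the noise which accompanies the friction enforces a minimum scalar spectrum. The parametric expectation $r\lesssim\epsilon^2$ of Ref.~\cite{MSSZ} then becomes, for WI, the inequality $\rth\le\frac{64}{15}\mathcal B\epsilon^2H\tau_H$. Its constant is optimal. We do not claim that the limits $2/3$ and $0.303$ on $H\tau_H$ are attained by a realistic plasma.

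Our results hold at leading order in slow roll and within the classical Langevin description. They do not cover the last e-folds, where $\epsilon\sim1$, or sources with horizon-sized equal-time correlations, such as tachyonically amplified gauge fields. For $H\tau\gtrsim1$, the bound on $\rth$ relies on Eqs.~\eqref{eq:phi}--\eqref{eq:noise} and assumption (C) remaining valid, whereas Eq.~\eqref{eq:main} does not. The high-frequency peak of Ref.~\cite{MSXF} is unaffected by our analysis.

\appendix
\section{Derivation of the identity and the bounds}
\label{app}

\subsection{The light-cone identity}
\label{app:cone}

We give a direct proof of Eq.~\eqref{eq:lemma}, which is a discontinuous Bessel integral of classical type. Let $0<\lambda<1$. From $j_1(x)=\frac1{2i}\int_{-1}^1\mu\,e^{i\mu x}d\mu$ and the convolution theorem,
\begin{align}
&\int_0^\infty dx\,j_1(x)j_1(\lambda x)\cos zx=\frac{\pi\lambda}{6}\,W(z),\\
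&W(z)=\frac{3}{2\lambda}\int_{-1}^1d\mu\,\mu\,(z+\lambda\mu)\,\Theta(1-|z+\lambda\mu|),
\end{align}
where $\Theta$ is the step function. For $|z|\le1-\lambda$, the step function equals 1 throughout the range, and so $W(z)=1$.

Suppose first that $F$ is integrable. Then it is an absolutely convergent superposition of the functions $\cos zx$ with $|z|\le1-\lambda$, and Eq.~\eqref{eq:lemma} follows from Fubini's theorem.

If $F$ is only bounded, it is still continuous, because its Fourier transform has compact support. For $0<\delta<1$, define
\begin{equation}
F_\delta(x)=F\big((1-\delta)x\big)\,{\rm sinc}^2\big(\delta(1-\lambda)x/2\big).
\end{equation}
This function is integrable, obeys the same support condition, and has $F_\delta(0)=F(0)$. Since $j_1(x)j_1(\lambda x)$ is integrable, dominated convergence as $\delta\to0$ completes the proof.

The same kernel controls small violations of assumption (A). For $1-\lambda<z<1+\lambda$, set $m=(1-z)/\lambda$. Then
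\begin{equation}
W'(z)=\frac{3}{2\lambda}\Big(\frac{m^2-1}{2}-\frac m\lambda\Big),
\end{equation}
and $W=0$ for $z\ge1+\lambda$. As $|m|\le1$, we have $|W'|\le3/(2\lambda^2)$. Let the plane-averaged correlator $\tilde C(t,b)$ be integrable in the distance $b$. The error in $T\eta_H$ made by using Eq.~\eqref{eq:main} is then at most
\begin{equation}
\frac{3H}{2}\int_0^\infty\! dt\,e^{2Ht}\!\int_{|b|>\ell(t)}\! db\,\big(|b|-\ell(t)\big)\,|\tilde C(t,b)|.
\end{equation}
This is of first order in the distance, in Hubble units, by which correlations extend beyond the light cone.

\subsection{An upper bound on the effective viscosity}
\label{app:kin}

The symmetric part of $\mathcal A$ is $L+H(3+y)/2\ge3H/2$. Hence $e^{-\mathcal At}$ decays exponentially, and $g=\mathcal A^{-1}v$ exists. Let $S$ be either $L$ or $H(3+y)/2$. Then $(v,g)=(g,\mathcal Ag)\ge(g,Sg)$, and
\begin{equation}
(v,g)^2\le(v,S^{-1}v)(g,Sg)\le(v,S^{-1}v)(v,g).
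\end{equation}
It follows that $T\eta_H\le(v,S^{-1}v)$.

The choice $S=L$ gives $\eta_H\le\eta$. The other choice gives $H\tau_H\le\langle2/(3+y)\rangle$, where the average has weight $y^4f_0(1\pm f_0)\,dy$, summed over species. The function $2/(3+y)$ is increasing and concave in $1/y$. By Jensen's inequality,
\begin{equation}
H\tau_H\le\frac{2\langle1/y\rangle}{1+3\langle1/y\rangle}.
\end{equation}
The mean $\langle1/y\rangle$ equals $\zeta(3)/[4\zeta(4)]$ for bosons, $3\zeta(3)/[14\zeta(4)]$ for fermions, and $1/4$ for classical particles. The bosonic value is the largest, so it also bounds any mixture. This proves Eq.~\eqref{eq:kinbound}.

\subsection{A lower bound on the scalar spectrum}
\label{app:scalar}

Let $\bm q$ be the momentum density of the bath, and define
\begin{align}
\psi&=\frac{H\delta\phi}{\dot\phi},&\theta&=\frac{\delta\rho_r}{4\rho_r},&\Xi&=\frac{\xi}{\Upsilon\dot\phi},\nonumber\\
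\Delta&=\frac{\bm\nabla\cdot\bm q}{4aH\rho_r},&\sigma&=\frac{\hat k_i\hat k_j\Pi_{ij}}{4\rho_r}.
\end{align}
After freeze-out, the curvature perturbation is $\zeta=-\psi$. Let primes now denote derivatives with respect to the number of e-folds $N$, and let $x=k/(aH)$ at $N=0$. Using $\Upsilon\dot\phi^2=4H\rho_r$, Eqs.~\eqref{eq:phi} and~\eqref{eq:rad} linearize to
\begin{align}
\psi''+3(1+Q)\psi'+x^2e^{-2N}\psi+3Qc\,\theta&=3Q\,\Xi,\label{eq:s1}\\
\theta'+(4-c)\theta-2\psi'+\Delta&=-\Xi,\label{eq:s2}\\
\Delta'+5\Delta-x^2e^{-2N}(\psi+\theta/3+\sigma)&=0.\label{eq:s3}
\end{align}
All the microphysics of the bath, including its internal noise, enters through $\sigma$.

\emph{Reduction to a response function.} Let $K(x)$ be the late-time value of $\psi$ after the impulse $\Xi=\delta(N)$. Any part of the internal noise that is correlated with $\xi$ is counted in this response. The remaining noise and the vacuum fluctuations are uncorrelated with $\xi$, so they can only add power. Equation~\eqref{eq:noise} gives
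\begin{equation}
\langle\Xi(N)\Xi^*(N')\rangle'=\frac{2T}{3wa^3}\,\delta(N-N').
\end{equation}
Summing over the time of the impulse, we obtain
\begin{equation}
\mathcal P_\zeta\ge\frac{H^3}{3\pi^2s_r}\int_0^\infty dx\,x^2K^2(x).\label{eq:PK}
\end{equation}

\emph{Causality.} By assumption (C), $K$ is the three-dimensional Fourier transform of a radial distribution $\varrho(\bm X)$ supported in the unit ball. Here $\bm X$ is measured in Hubble radii at the time of the impulse. Thus $K=K_0+K_2x^2+\dots$ is entire, with
\begin{equation}
K_0=\int\varrho\,d^3X,\qquad K_2=-\frac16\int\varrho\,X^2\,d^3X.
\end{equation}
These moments are the limits of their finite-time values, since all the supports lie in the same ball.

If the integral in Eq.~\eqref{eq:PK} diverges, there is nothing to prove. Otherwise it equals $2\pi^2\int\varrho^2\,d^3X$. On the unit ball, the functions $1$ and $X^2-\frac35$ are orthogonal, with squared norms $\frac{4\pi}3$ and $\frac{4\pi}3\cdot\frac{12}{175}$. Bessel's inequality then gives
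\begin{equation}
\int_0^\infty\! dx\,x^2K^2\ge\frac{3\pi}{2}\Big[K_0^2+525\Big(K_2+\frac{K_0}{10}\Big)^2\Big].\label{eq:bessel}
\end{equation}

\emph{Zeroth order in $x$.} The response $\Pi_{ij}(\bm k)$ is analytic, traceless and covariant under rotations. Hence $\sigma=O(x^2)$, and it affects neither $K_0$ nor $K_2$.

At $x=0$ we have $\Delta=0$. The pair $(\psi',\theta)$ then relaxes according to a matrix with trace $7+3Q-c>0$ and determinant
\begin{equation}
D=3(1+Q)(4-c)+6Qc=12(1+Q)\chi>0.
\end{equation}
Both variables therefore decay. Integrating Eqs.~\eqref{eq:s1} and~\eqref{eq:s2} over $N$, with $I_0=\int\theta\,dN$, gives
\begin{equation}
3(1+Q)K_0+3QcI_0=3Q,\quad(4-c)I_0-2K_0=-1.
\end{equation}
The solution is
\begin{equation}
K_0=\frac{12Q}{D}=\frac{Q}{(1+Q)\chi}.\label{eq:K0}
\end{equation}

We also need $\hat\psi=\int e^{-2N}\psi\,dN$ and $\hat\theta=\int e^{-2N}\theta\,dN$ at $x=0$. The same two equations give
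\begin{equation}
2(5+3Q)\hat\psi+3Qc\,\hat\theta=3Q,\quad(6-c)\hat\theta-4\hat\psi=-1.
\end{equation}
With $d\equiv5(6-c)+3Q(6+c)$, we find $\hat\psi=9Q/d$ and $\hat\theta=(3Q-5)/d$.

\emph{Second order in $x$.} At this order the sources decay as $e^{-2N}$, so $\psi'$, $\theta$ and $\Delta$ again vanish at late times. Let $I_2$ be the coefficient of $x^2$ in $\int\theta\,dN$. Integrating Eqs.~\eqref{eq:s1}--\eqref{eq:s3} and eliminating $\int\Delta\,dN$ gives
\begin{align}
3(1+Q)K_2+3QcI_2&=-\hat\psi,\\
(4-c)I_2-2K_2&=-\tfrac15\big(\hat\psi+\hat\theta/3\big).
\end{align}
Hence $DK_2=Q(6Qc+8c-36)/d$, and
\begin{equation}
\frac{K_2}{K_0}+\frac1{10}=\frac{5c+6Q(9+4c)}{30\,d}=\frac{U}{30}.\label{eq:K2}
\end{equation}
Since $525/900=7/12$, combining Eqs.~\eqref{eq:PK}, \eqref{eq:bessel}, \eqref{eq:K0} and~\eqref{eq:K2} proves Eq.~\eqref{eq:floor}.

\emph{The size of $\mathcal B$.} We always have $\mathcal B\le\chi^2\le(1+|c|/4)^2$. If $c(Q-1)\le0$, then $0<\chi\le1$ and so $\mathcal B\le1$. To prove Eq.~\eqref{eq:Ble1}, it remains to treat $0<c<4$ with $Q>1$. In that case,
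\begin{align}
2d\Big(U-1-\frac c2\Big)&=Q(72+24c-3c^2)-60-10c+5c^2\nonumber\\
&\ge12+14c+2c^2>0.
\end{align}
Therefore
\begin{equation}
1+\tfrac7{12}U^2\ge1+\tfrac7{12}\big(1+\tfrac c2\big)^2\ge\big(1+\tfrac c4\big)^2\ge\chi^2,
\end{equation}
as required.

\emph{Saturation.} For $c=0$, Eq.~\eqref{eq:s1} is closed and $\xi$ is its only source. Equation~\eqref{eq:PK} is then an equality for the thermal part of the spectrum. With $\nu=3(1+Q)/2$, the response is
\begin{equation}
K(x)=K_0\,\Gamma(\nu+1)\,(2/x)^\nu J_\nu(x).
\end{equation}
This gives $K_2/K_0=-1/(10+6Q)$, in agreement with Eq.~\eqref{eq:K2}.

In position space, $\varrho\propto(1-X^2)^{3Q/2}$ on the unit ball. The average of $(1-X^2)^\alpha$ over the ball is $\Gamma(\frac52)\Gamma(1+\alpha)/\Gamma(\frac52+\alpha)$. It follows that $\int x^2K^2dx=\frac{3\pi}2K_0^2\mathcal F_0$, which proves Eq.~\eqref{eq:c0}. As a check, the corresponding thermal spectrum tends to $(H^2/2\pi\dot\phi)^2\,T/H$ times $2\pi Q$ for $Q\ll1$, and times $\sqrt{3\pi Q}$ for $Q\gg1$. These are the known weak and strong dissipation limits~\cite{HMB,GM}.

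\end{document}
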